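\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the growth of the free LAnKe: an asymptotic Witt formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LAnKes, or Filippov algebras, are $n$-ary analogues of Lie algebras. The character of the free Lie algebra is given by Witt's formula. Its analogue for $n\ge3$ is an open problem, equivalent to decomposing the representations $\rho_{n,k}$ of Friedmann, Hanlon, Stanley and Wachs. In this paper, we obtain such an analogue up to a subexponential factor, for every $n\ge3$ and every fixed number $N\ge n$ of generators. The component with $k$ brackets has dimension $(N-n+2)^{k+o(k)}$, and the dimension of each of its nonzero weight spaces is an explicit multinomial coefficient times $e^{o(k)}$. More generally, the exponential growth of a finitely generated graded LAnKe is that of the Lie algebras obtained by fixing $n-2$ arguments of the bracket. The proofs rest on a new spanning set, which also gives a branching inequality for $\rho_{n,k}$ valid for all $k$.
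\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Filippov \cite{Fi} introduced in 1985 an $n$-ary version of Lie algebras in which every multiplication operator is a derivation. These algebras underlie Nambu mechanics \cite{Ta} and occur in other parts of mathematical physics; see the survey \cite{AI}. The free ones were brought into algebraic combinatorics by Friedmann, Hanlon, Stanley and Wachs \cite{FHSW}, whose terminology we use.

Throughout, $\mathbb K$ is a field of characteristic zero. A \textit{LAnKe} is a vector space over $\mathbb K$ with an alternating $n$-linear bracket satisfying
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,[x_i,y_1,\dots,y_{n-1}],\dots,x_n].
\end{equation}
Let $F=\bigoplus_{k\ge0}F_k$ be the free LAnKe on $e_1,\dots,e_N$, graded by the number of brackets. A word with $k$ brackets has
\[m:=(n-1)k+1\]
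letters. If $\nu=(\nu_1,\dots,\nu_N)$ has sum $m$, let $F_\nu\subseteq F_k$ be the span of the words in which each $e_i$ occurs $\nu_i$ times. For $N=m$, the symmetric group $\mathfrak S_m$ acts on the multilinear component $F_{(1^m)}$. This representation is denoted by $\rho_{n,k}$, and we write $[\rho_{n,k}:S^\lambda]$ for the multiplicity in it of the Specht module $S^\lambda$.

\subsection{Motivation}
Friedmann, Hanlon and Wachs \cite{FHW} describe the determination of these multiplicities as their ultimate aim. It is equivalent to finding the numbers $\dim F_\nu$, because for every partition $\nu$ of $m$ with at most $N$ parts
\begin{equation}\label{kostka}
\dim F_\nu=\sum_{\lambda\trianglerighteq\nu}\kappa_{\lambda\nu}\,[\rho_{n,k}:S^\lambda].
\end{equation}
Here the $\kappa_{\lambda\nu}$ are the Kostka numbers and $\trianglerighteq$ is the dominance order. For $n=2$ the dimensions are given by Witt's formula \cite{Wi}, and the multiplicities by a theorem of Kra\'skiewicz and Weyman \cite{KW}.

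For $n\ge3$, the decomposition of $\rho_{n,k}$ was found for $k=2$ in \cite{FHSW}, for $k=3$ in \cite{FHW,MS1}, and for $k=4$ in \cite{FHW,MS2}. The papers \cite{FHW,MS2} also prove that, for fixed $k$, the decomposition stabilizes when $n\ge k$. Each of them contains a bound that holds for all $k$. The lower bound is the following.

\begin{theorem}[{\cite[Theorem 1.5]{FHW}}]\label{FHWthm}
Let $n\ge3$ and $k\ge1$. If $\lambda_1=k$, then
\[[\rho_{n,k}:S^\lambda]=[\rho_{n-1,k}:S^{(\lambda_2,\lambda_3,\dots)}].\]
\end{theorem}

The upper bound is due to Maliakas and Stergiopoulou \cite{MS2}, who showed that $\rho_{n,k}$ is a quotient of an explicit skew Specht module. For fixed $n$ and large $k$ the two bounds are exponentially far apart. Already for $N=n$, they only place $\dim F_k$ between roughly $2^k$ and $n^{k-1}$. This leaves open even the order of magnitude of an $n$-ary Witt formula.

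\begin{qu}\label{qu}
Fix $n\ge3$ and $N\ge n$. At what exponential rate do $\dim F_k$ and $\dim F_\nu$ grow with $k$?
\end{qu}

\subsection{Results}
We answer Question \ref{qu} in Theorem \ref{main}. First, for some $\delta>0$,
\begin{equation}\label{coarse}
\dim F_k=(N-n+2)^k\exp\big(O(k^{1-\delta})\big).
\end{equation}
Next, let $\nu$ be a partition of $m$ with at most $N$ parts. We may assume $\nu_1\le k$, since otherwise $F_\nu=0$. Delete the first $n-2$ rows of the Young diagram of $\nu$. At least $k+1$ cells remain. Read them down the columns, starting with the leftmost column, and let $\nu^\circ$ be the partition formed by the first $k+1$ of them.
\begin{center}
\ytableausetup{boxsize=1.2em}
\begin{ytableau}
{}&{}&{}&{}\\ \bullet&\bullet&\bullet&{}\\ \bullet&\bullet&{}\\ \bullet&\bullet
\end{ytableau}\\[2mm]
$n=3,\quad k=6,\quad \nu=(4,4,3,2),\quad \nu^\circ=(3,2,2)$
\end{center}
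We prove that, uniformly in $\nu$,
\begin{equation}\label{fine}
\dim F_\nu=\binom{k+1}{\nu^\circ}e^{o(k)}\qquad\text{and}\qquad
\sum_{\lambda\trianglerighteq\nu}[\rho_{n,k}:S^\lambda]=\binom{k+1}{\nu^\circ}e^{o(k)},
\end{equation}
where $\binom{k+1}{\nu^\circ}$ is the multinomial coefficient.

The lower bounds in these formulas follow from Theorem \ref{FHWthm}, so the substance lies in the upper bounds. The key step is Theorem \ref{span}: a bracketed word with a distinguished letter $x$ is a linear combination of words
\begin{equation}\label{normal}
[\cdots[[x,y,w],y,a_1],\dots,y,a_p]
\end{equation}
in which \emph{the same} tuple $y=(y_1,\dots,y_{n-2})$ occurs in every displayed bracket. Here the $y_i$ and $a_i$ are linear combinations of generators, and only the entry $w$ may contain further brackets.

This spanning set has two other consequences. It bounds the restriction of $\rho_{n,k}$ to $\mathfrak S_{m-1}$ in terms of $\rho_{n,0},\dots,\rho_{n,k-1}$, see Theorem \ref{branch}. From this we obtain $(\dim\rho_{n,k}/m!)^{1/m}\to0$ for every $n\ge3$, whereas the limit is $1$ for $n=2$, see Corollary \ref{cordim}. It also applies to every graded quotient of $F$, and shows that the exponential growth of such a LAnKe comes entirely from the Lie brackets $[-,y,-]$, see Theorem \ref{general}.

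\begin{remark}
The formulas (\ref{fine}) are asymptotic and concern a bounded number of rows. The exact decomposition of $\rho_{n,k}$ is not determined here.
\end{remark}

\begin{remark}
Counting formulas for free LAnKes are proposed in the preprint \cite{SA}. We do not use them, as they disagree with the known decompositions. For $n=N=3$ they give $\dim F_4=10$, while the summands $S^{(4,4,1)}$ and $S^{(4,3,2)}$ of $\rho_{3,4}$ contribute $10+8$.
\end{remark}

Section 2 collects the facts about the general linear group that we need. In Section 3 we establish two relations among multiplication operators, and in Section 4 we find a spanning set for a tensor product of exterior powers modulo relations of this kind. Section 5 contains the spanning theorem, the branching inequality and an inequality for Hilbert series. The growth theorems are deduced in Section 6.

\section{Preliminaries}

In this section we fix notation and recall some standard facts, for which we refer to \cite{Fu,Gr,Ma}. From now on $n\ge3$ and $N\ge n-1$.

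\subsection{Weyl modules and characters}\label{chars}
Let $G=GL_N(\mathbb K)$ and let $V$ be the natural module, with basis $e_1,\dots,e_N$. We write $\Lambda^i$ for the $i$th exterior power of $V$ and denote exterior products by juxtaposition. An element of $\Lambda^i$ is \textit{decomposable} if it is a product of $i$ vectors.

The Weyl module $K_\lambda$ is the irreducible $G$-module whose character is the Schur polynomial $s_\lambda$. We set $K_\lambda=0$ if $\lambda$ has more than $N$ parts. Weyl's dimension formula gives
\begin{equation}\label{weyl}
\dim K_\lambda\le(\lambda_1+1)^b,\qquad b:=\tbinom N2 .
\end{equation}
The Kostka number $\kappa_{\lambda\nu}$ is the dimension of the $\nu$-weight space of $K_\lambda$. It is positive exactly when $\lambda\trianglerighteq\nu$, and $\kappa_{\lambda\nu}\ge\kappa_{\lambda\xi}$ whenever $\xi\trianglerighteq\nu$.

For $d\le N$, the Schur functor sends a polynomial module of degree $d$ to its $(1^d)$-weight space. It is exact, takes $K_\lambda$ to $S^\lambda$, and takes tensor products to induction products, which we denote by $\bullet$. We put $f^\lambda=\dim S^\lambda$.

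Characters will be evaluated at real points $t=(t_1,\dots,t_N)$ with
\[t_1\ge\dots\ge t_N>0.\]
Given $t$, we say that a vector of weight $\nu$ has \textit{mass} $t^\nu=t_1^{\nu_1}\cdots t_N^{\nu_N}$. Mass is a grading by the multiplicative group of positive real numbers. If a finite dimensional space $P$ is graded by mass, let $\chi(P)$ be the sum of the masses of the elements of a homogeneous basis. Then $\chi$ is additive on exact sequences and multiplicative on tensor products. For $t=(1,\dots,1)$ it is the dimension. As $t$ is weakly decreasing, (\ref{weyl}) yields
\begin{equation}\label{chiK}
\chi(K_\lambda)=s_\lambda(t)\le(\lambda_1+1)^b\,t^\lambda .
\end{equation}

\subsection{Two maps of exterior powers}
Define $G$-maps
\begin{align*}
\theta&:\Lambda^n\otimes\Lambda^{n-3}\to\Lambda^{n-1}\otimes\Lambda^{n-2},&
x_1\cdots x_n\otimes s&\mapsto\sum_{i=1}^n(-1)^{i-1}x_1\cdots\widehat{x_i}\cdots x_n\otimes x_is,\\
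\theta'&:\Lambda^{n-1}\otimes\Lambda^{n-2}\to\Lambda^n\otimes\Lambda^{n-3},&
z\otimes y_1\cdots y_{n-2}&\mapsto\sum_{i=1}^{n-2}(-1)^{i-1}y_iz\otimes y_1\cdots\widehat{y_i}\cdots y_{n-2},
\end{align*}
where a hat indicates omission.

\begin{lemma}\label{theta}
The map $\theta'$ is surjective, and $\Lambda^{n-1}\otimes\Lambda^{n-2}=K_{(2^{n-2},1)}\oplus\Ima\theta$.
\end{lemma}
\begin{proof}
The Lie algebra $\mathfrak{sl}_2$ acts on $\Lambda^{2n-3}(V\otimes\mathbb K^2)$. Its weight spaces of weights $3$ and $1$ are $\Lambda^n\otimes\Lambda^{n-3}$ and $\Lambda^{n-1}\otimes\Lambda^{n-2}$. The lowering and raising operators between them are $(-1)^{n-1}\theta$ and $(-1)^{n-1}\theta'$. Hence $\theta$ is injective and $\theta'$ is surjective. By Pieri's rule, the cokernel of $\theta$ is $K_{(2^{n-2},1)}$.
\end{proof}

\subsection{A Casimir operator}
Let $X_{ij}$ be the matrix units of $\mathfrak{gl}_N$. On a tensor product $P\otimes Q$ of polynomial modules consider the $G$-map
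\[\Gamma=\sum_{i,j}X_{ij}\otimes X_{ji}.\]
The Casimir element $\sum X_{ij}X_{ji}$ acts on $K_\lambda$ as $N|\lambda|+2c(\lambda)$, where $c(\lambda)$ is the sum of $j-i$ over the cells $(i,j)$ of $\lambda$. So $\Gamma$ is diagonalizable, and it acts on $K_\lambda\subseteq K_\alpha\otimes K_\beta$ as $c(\lambda)-c(\alpha)-c(\beta)$.

We need the case $K_\beta=\Lambda^{n-2}$. Then $\lambda$ arises from $\alpha$ by adding one cell to each of $n-2$ rows $i_1<\dots<i_{n-2}$, and the eigenvalue is
\begin{equation}\label{eigen}
\sum_{l=1}^{n-2}\big(\alpha_{i_l}-(i_l-l)\big).
\end{equation}

\subsection{The free LAnKe as a $G$-module}
We identify $F_0$ with $V$, so that $G$ acts on $F$ by automorphisms. By Schur--Weyl duality, $K_\lambda$ occurs $[\rho_{n,k}:S^\lambda]$ times in $F_k$ when $\lambda$ has at most $N$ parts. This gives (\ref{kostka}).

The left-normed words, or combs, span $F$ by \cite[Proposition 3.1]{FHW}. In other words,
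\begin{equation}\label{combs}
F_{k+1}=[F_k,V,\dots,V].
\end{equation}
Thus $F_k$ is a quotient of $V\otimes(\Lambda^{n-1})^{\otimes k}$. It follows that
\begin{equation}\label{crude}
\dim F_k\le N2^{Nk},\quad\text{and every mass occurring in $F_k$ is at most }t_1(t_1\cdots t_{n-1})^k.
\end{equation}

The lower bounds in our theorems come from the next lemma.

\begin{lemma}\label{lower}
Let $\mu$ be a sequence of $N-n+2$ nonnegative integers with sum $k+1$, at least two of which are nonzero. Then
\[\dim F_{(k^{n-2},\mu)}\ge\frac1{4(k+1)^2}\binom{k+1}{\mu}.\]
\end{lemma}
\begin{proof}
Every $S^\alpha$ in $\rho_{2,k}$ has $\alpha_1\le k$. By Theorem \ref{FHWthm}, applied $n-2$ times, its multiplicity equals that of $S^{(k^{n-2},\alpha)}$ in $\rho_{n,k}$. Semistandard tableaux of shape $(k^{n-2},\alpha)$ and content $(k^{n-2},\mu)$ correspond to those of shape $\alpha$ and content $\mu$. Hence $\dim F_{(k^{n-2},\mu)}$ is at least the dimension $W$ of the $\mu$-weight space of the free Lie algebra.

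Put $j=k+1$ and $M=\binom j\mu$. By Witt's formula, $jW$ is the number of words of content $\mu$ that are not proper powers \cite{Re}. If $M_d$ of the words of content $\mu$ are $d$th powers, then concatenation of $d$ words of content $\mu/d$ shows that $M_d^d\le M$. Therefore $jW\ge M-j\sqrt M$, and $W\ge M/(2j)$ if $M\ge4j^2$. If $M<4j^2$, it suffices to note that $W\ge1$, because the weakly increasing word of content $\mu$ is not a proper power.
\end{proof}

\section{Relations among multiplication operators}

This section contains the two consequences of (\ref{GJI}) on which the paper is based, see Lemma \ref{relation}.

Let $\mathcal M$ be a LAnKe and $\varphi:F\to\mathcal M$ a homomorphism. For $x_1,\dots,x_{n-1}\in F$ define
\[R(x_1,\dots,x_{n-1})\in\End(\mathcal M),\qquad v\mapsto[v,\varphi(x_1),\dots,\varphi(x_{n-1})].\]
Since $R$ is alternating, we may write $R(z)$ for $z\in\Lambda^{n-1}$, and $R(y,w)$ for $y\in\Lambda^{n-2}$ and $w\in F$. Similar abbreviations will be used inside brackets.

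If $x$ and $y$ are $(n-1)$-tuples of elements of $F$, then (\ref{GJI}) gives
\begin{equation}\label{comm}
R(y)R(x)-R(x)R(y)=\sum_{i=1}^{n-1}R(x_1,\dots,[x_i,y],\dots,x_{n-1}).
\end{equation}
If instead we regard $y_{n-1}$ as the variable in (\ref{GJI}) and move it to the front of its bracket on both sides, we get
\begin{equation}\label{expand}
R([x_1,\dots,x_n],y_1,\dots,y_{n-2})=\sum_{i=1}^n(-1)^{i-1}R(x_1,\dots,\widehat{x_i},\dots,x_n)\,R(x_i,y_1,\dots,y_{n-2}).
\end{equation}
These are the identities by which Kasymov \cite{Ka} defines a representation of a LAnKe.

\begin{definition}
For $k\ge0$, let $A_k\subseteq\End(\mathcal M)$ be the span of the products $R(z_1)\cdots R(z_k)$ with $z_i\in\Lambda^{n-1}$. For $j\ge0$, let $B_j$ be the span of the operators $R(y,w)$ with $y\in\Lambda^{n-2}$ and $w\in F_j$.
\end{definition}

Note that $A_0$ consists of the scalars and that $B_0=A_1$.

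\begin{lemma}\label{generate}
If $x_i\in F_{k_i}$ for each $i$, then $R(x_1,\dots,x_{n-1})\in A_{1+k_1+\dots+k_{n-1}}$. In particular, $B_j\subseteq A_{j+1}$.
\end{lemma}
\begin{proof}
We use induction on $\sum k_i$, the case of sum zero being the definition. Otherwise we may assume that $x_1$ is a bracket of homogeneous elements and apply (\ref{expand}). The induction hypothesis applies to both factors of each resulting product.
\end{proof}

\begin{lemma}\label{relation}
Let $j\ge0$ and $w\in F_j$.
\begin{enumerate}
\item For $z\in\Lambda^{n-1}$ and $y\in\Lambda^{n-2}$ we have $R(z)R(y,w)-R(y,w)R(z)\in B_{j+1}$.
\item The linear map $\Lambda^{n-1}\otimes\Lambda^{n-2}\to\End(\mathcal M)$, $z\otimes y\mapsto R(z)R(y,w)$, sends $\Ima\theta$ into $B_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=z_1\cdots z_{n-1}$ and $y=y_1\cdots y_{n-2}$, where $z_i,y_i\in V$. We compute the commutator by (\ref{comm}) in two ways. On the one hand,
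\[R(y,w)R(z)-R(z)R(y,w)=\sum_{i=1}^{n-1}R(z_1,\dots,[z_i,y,w],\dots,z_{n-1}).\]
Each term on the right has one argument in $F_{j+1}$ and the others in $V$. This proves (1). On the other hand,
\[R(z)R(y,w)-R(y,w)R(z)=R(y,[w,z])+\sum_{i=1}^{n-2}(-1)^{i-1}R([y_i,z],y_1,\dots,\widehat{y_i},\dots,y_{n-2},w).\]
The left side and the first term on the right lie in $B_{j+1}$, and hence so does the last sum. That sum equals $\psi\theta'(z\otimes y)$, where
\[\psi:\Lambda^n\otimes\Lambda^{n-3}\to\End(\mathcal M),\qquad x_1\cdots x_n\otimes s\mapsto R([x_1,\dots,x_n],s,w).\]
As $\theta'$ is surjective, $\Ima\psi\subseteq B_{j+1}$. Finally, (\ref{expand}) says that $\psi$ is the composition of $\theta$ with the map in (2).
\end{proof}

\section{The modules $E_p$}

\subsection{Outline of the argument}
We first describe the idea for $n=3$. Consider a product
\[R(z_1)\cdots R(z_p)R(y,w),\qquad z_i\in\Lambda^2,\quad y\in V,\]
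modulo products of the same form in which $w$ has more brackets. By Lemma \ref{relation}(1), the last factor may be moved next to any $R(z_i)$. By Lemma \ref{relation}(2), antisymmetrizing $y$ with the two entries of $z_i$ then gives zero. So the single vector $y$ satisfies a Garnir relation with every one of $z_1,\dots,z_p$. These relations form a star, in contrast with those of a skew Specht module, which link only neighbouring columns.

We will see that a star of relations allows us to assume that $y$ divides every $z_i$. For a given $y$ this leaves $(N-1)^p$ independent products, and only polynomially many $y$ are needed. The entry $w$ is still an arbitrary element of $F$, but it enters linearly. In Section \ref{hilbert} we use this to show that factoring out one element of high degree can reduce the value of the Hilbert series only by a small proportion. Factoring out all elements of one suitable degree then bounds the whole series.

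\subsection{A star of Garnir relations}

\begin{definition}\label{defE}
For $p\ge0$ let $T_p=(\Lambda^{n-1})^{\otimes p}\otimes\Lambda^{n-2}$.
\begin{enumerate}
\item For $1\le i\le p$, let $J_{p,i}\subseteq T_p$ be the tensor product of $\Ima\theta$, placed in the $i$th and the last factors, with the other $p-1$ factors. Put $J_p=\sum_iJ_{p,i}$.
\item Let $E_p$ be the $G$-submodule of $T_p$ spanned by the tensors
\[ya_1\otimes\dots\otimes ya_p\otimes y,\]
where $y\in\Lambda^{n-2}$ is decomposable and $a_1,\dots,a_p\in V$.
\end{enumerate}
\end{definition}

The eigenvalue comparison in the next proof is of the same kind as the one used by Friedmann, Hanlon and Wachs for induction products of Specht modules \cite[Section 2]{FHW}.

\begin{proposition}\label{star}
We have $T_p=E_p+J_p$. Moreover, as $G$-modules,
\begin{equation}\label{Edec}
E_p\simeq\bigoplus_{\mu\vdash p}f^\mu\,K_{((p+1)^{n-2},\,\mu)}.
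\end{equation}
\end{proposition}
\begin{proof}
Consider $\Gamma$ on $P\otimes Q=T_p$, where $P=(\Lambda^{n-1})^{\otimes p}$ and $Q=\Lambda^{n-2}$. Then $\Gamma=\Gamma_1+\dots+\Gamma_p$, where $\Gamma_i$ is the corresponding operator on the $i$th and the last factors. Let $E$ be the eigenspace of $\Gamma$ for the eigenvalue $p(n-2)$.

\textit{Step 1: $T_p=E+J_p$.} By (\ref{eigen}), the eigenvalue on the summand $K_{(2^{n-2},1)}$ of $\Lambda^{n-1}\otimes\Lambda^{n-2}$ is $n-2$. The complementary summand $\Ima\theta$ is a sum of isotypic components, so it is preserved. Hence $\Gamma_i-(n-2)$ maps $T_p$ into $J_{p,i}$, and $\Gamma-p(n-2)$ maps $T_p$ into $J_p$. A diagonalizable operator has complementary kernel and image, and the assertion follows.

\textit{Step 2: $E$ is isomorphic to the right side of (\ref{Edec}).} Every $K_\alpha$ in $P$ has $\alpha_1\le p$. So each summand in (\ref{eigen}) is at most $p$, and the sum is $p(n-2)$ exactly when $i_l=l$ and $\alpha_l=p$ for all $l\le n-2$. This means that
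\[\alpha=(p^{n-2},\mu),\qquad\lambda=((p+1)^{n-2},\mu)\]
for a partition $\mu$ of $p$. By Pieri's rule, the multiplicity of $K_\alpha$ in $P$ counts the ways of building $\alpha$ from $p$ successive vertical strips of size $n-1$. Every strip must meet each of the first $n-2$ rows. The remaining cells, one from each strip, form a standard tableau of shape $\mu$, and every such tableau occurs. Thus the multiplicity is $f^\mu$.

\textit{Step 3: $E=E_p$.} Put $y_0=e_1\cdots e_{n-2}$. By Step 2, $E$ is generated by vectors whose weights have the form $((p+1)^{n-2},\mu)$. In a basis tensor of such a weight, all $p+1$ factors are divisible by $y_0$. Hence $E\subseteq E_p$.

Conversely, $y_0a\otimes y_0$ lies in $K_{(2^{n-2},1)}$ for all $a\in V$, because no other summand of $\Lambda^{n-1}\otimes\Lambda^{n-2}$ has a weight with $n-2$ entries equal to $2$. So each $\Gamma_i$ multiplies $y_0a_1\otimes\dots\otimes y_0a_p\otimes y_0$ by $n-2$. These tensors generate the $G$-module $E_p$, whence $E_p\subseteq E$.
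\end{proof}

\begin{corollary}\label{chiE}
Put
\[\sigma(t):=t_1\cdots t_{n-2}\,(t_{n-1}+\dots+t_N).\]
Then $\chi(E_p)\le(p+2)^b\,t_1\cdots t_{n-2}\,\sigma(t)^p$.
\end{corollary}
\begin{proof}
Apply (\ref{chiK}) to each summand of (\ref{Edec}). With $\bar t=(t_{n-1},\dots,t_N)$, and with $\mu$ running over the partitions of $p$ with at most $N-n+2$ parts, we have
\[\sum_\mu f^\mu\,\bar t^{\,\mu}\le\sum_\mu f^\mu s_\mu(\bar t)=(t_{n-1}+\dots+t_N)^p.\qedhere\]
\end{proof}

\section{Main result for multiplication operators}

\subsection{The spanning theorem}
We return to the setting of Section 3. By Lemma \ref{generate}, there are linear maps
\[\pi:T_p\otimes F_j\to A_{p+j+1},\qquad z_1\otimes\dots\otimes z_p\otimes y\otimes w\mapsto R(z_1)\cdots R(z_p)R(y,w).\]

\begin{theorem}\label{span}
For every $k\ge1$,
\[A_k=\sum_{p=0}^{k-1}\pi(E_p\otimes F_{k-1-p}).\]
In other words, $A_k$ is spanned by the operators $R(y,a_1)\cdots R(y,a_p)R(y,w)$, where $0\le p<k$, the element $y\in\Lambda^{n-2}$ is decomposable, $a_i\in V$ and $w\in F_{k-1-p}$.
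\end{theorem}
\begin{proof}
For $0\le p\le k-1$ put
\[I_p=\sum_{q=0}^pA_qB_{k-1-q}=\sum_{q=0}^p\pi(T_q\otimes F_{k-1-q}).\]
Then $I_{k-1}=A_k$ because $B_0=A_1$, and $I_0=\pi(E_0\otimes F_{k-1})$ because $E_0=T_0$. Let $1\le p\le k-1$ and $j=k-1-p$. By Proposition \ref{star} and induction on $p$, it is enough to prove that
\begin{equation}\label{goal}
\pi(J_{p,i}\otimes F_j)\subseteq I_{p-1}\qquad(1\le i\le p).
\end{equation}

Lemma \ref{relation}(1) gives $B_lA_1\subseteq A_1B_l+B_{l+1}$ for all $l$. Using this repeatedly we find
\begin{equation}\label{absorb}
A_cB_{j+1}A_d\subseteq I_{p-1}\qquad\text{whenever }c+d=p-1.
\end{equation}
Let $w\in F_j$. Move $R(y,w)$ to the left past $R(z_p),\dots,R(z_{i+1})$. By Lemma \ref{relation}(1) and (\ref{absorb}), each move changes the product by an element of $I_{p-1}$. Thus
\[\pi(z_1\otimes\dots\otimes z_p\otimes y\otimes w)\equiv R(z_1)\cdots R(z_{i-1})\,\big(R(z_i)R(y,w)\big)\,R(z_{i+1})\cdots R(z_p)\pmod{I_{p-1}}.\]
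The right side defines a linear map on $T_p$. By Lemma \ref{relation}(2), it sends $J_{p,i}$ into $A_{i-1}B_{j+1}A_{p-i}$. Now (\ref{goal}) follows from (\ref{absorb}).
\end{proof}

\subsection{The restriction of $\rho_{n,k}$}
For $p\ge0$ define a representation of $\mathfrak S_{(n-1)p+n-2}$ by
\[\varepsilon_{n,p}:=\bigoplus_{\mu\vdash p}f^\mu\,S^{((p+1)^{n-2},\,\mu)}.\]
For example, $\varepsilon_{3,0}=S^{(1)}$, $\varepsilon_{3,1}=S^{(2,1)}$ and $\varepsilon_{3,2}=S^{(3,2)}\oplus S^{(3,1,1)}$. Note also that $\rho_{n,0}=S^{(1)}$.

\begin{theorem}\label{branch}
For all $n\ge3$ and $k\ge1$, the restriction of $\rho_{n,k}$ to $\mathfrak S_{m-1}$ is isomorphic to a direct summand of
\[\bigoplus_{p=0}^{k-1}\varepsilon_{n,p}\bullet\rho_{n,k-1-p}.\]
\end{theorem}
\begin{proof}
Take $N=m-1$. Let $\mathcal M$ be the free LAnKe on $e_1,\dots,e_N$ and one more generator $x$, fixed by $G$, and let $\varphi$ be the natural map. A bracketed word containing $x$ exactly once is, up to sign, a product of operators $R(\cdots)$ applied to $x$. By Lemma \ref{generate}, the span of such words with $k$ brackets is $A_kx$. The $(1^{m-1})$-weight space of $A_kx$ is the restriction of $\rho_{n,k}$.

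By Theorem \ref{span}, the $G$-map
\[\bigoplus_{p=0}^{k-1}E_p\otimes F_{k-1-p}\to A_kx,\qquad v\mapsto\pi(v)x,\]
is surjective. Apply the Schur functor, and use (\ref{Edec}) and complete reducibility.
\end{proof}

The surjectivity in this proof is the statement about the words (\ref{normal}) made in the Introduction.

\subsection{An inequality for Hilbert series}\label{hilbert}
Fix $t$ as in Section \ref{chars} and a real number $0<u<1$. In this subsection, \textit{homogeneous} refers both to the number of brackets and to the mass. For a space $P=\bigoplus_kP_k$ with these two gradings put
\[H(P)=\sum_{k\ge0}\chi(P_k)u^k\in[0,\infty].\]

Let $\mathcal L$ be the quotient of $F$ by a homogeneous ideal. We take $\mathcal M=\mathcal L$, with $\varphi$ the projection. Let $D_p\subseteq\End(\mathcal L)$ be the span of the operators
\[R(y,a_1)\cdots R(y,a_p),\qquad y\in\Lambda^{n-2}\text{ decomposable},\quad a_i\in V.\]
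Thus $D_0=A_0$ and $D_p=\pi(E_{p-1}\otimes V)$ for $p\ge1$. An element of mass $a$ is sent by $\pi$ to an operator that multiplies masses by $a$. So $D_p$ is graded by mass, and
\begin{equation}\label{chiD}
\chi(D_p)\le\chi(E_{p-1})\chi(V)\qquad(p\ge1).
\end{equation}

\begin{theorem}\label{series}
Suppose that a real number $C\ge1$ and an integer $\ell\ge0$ satisfy
\begin{equation}\label{hyp}
\chi(\Lambda^{n-2})\sum_{p\ge0}\chi(D_p)u^{p+1}\le C\qquad\text{and}\qquad t_1(t_1\cdots t_{n-1}u)^\ell\le\frac1{2C}.
\end{equation}
Then
\[H(\mathcal L)\le\exp\Big(2C\sum_{k=0}^{\ell}\chi(\mathcal L_k)u^k\Big).\]
\end{theorem}
\begin{proof}
Let $\mathcal N$ be a finite dimensional quotient of $\mathcal L$ by a homogeneous ideal, and let $w\in\mathcal N_\ell$ be nonzero and homogeneous of mass $a$. The operators in $A_k$ preserve ideals, so they act on $\mathcal N$. By Lemma \ref{generate} and Theorem \ref{span}, the ideal of $\mathcal N$ generated by $w$ is
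\[\langle w\rangle=\sum_{k\ge0}A_kw=\mathbb Kw+\sum_{p,j\ge0}D_pB_jw.\]
The space $B_jw$ is spanned by the elements $[w,y,v]$ with $y\in\Lambda^{n-2}$ and $v\in\mathcal N_j$. Therefore $D_pB_jw$ lies in $\mathcal N_{\ell+p+j+1}$, and
\[\chi(D_pB_jw)\le a\,\chi(D_p)\,\chi(\Lambda^{n-2})\,\chi(\mathcal N_j).\]
Put $Z(\mathcal N)=1+CH(\mathcal N)$, which is finite. Summing over $p$ and $j$ and using the first inequality in (\ref{hyp}), we obtain $H(\langle w\rangle)\le au^\ell Z(\mathcal N)$. Hence
\[Z(\mathcal N)=Z(\mathcal N/\langle w\rangle)+CH(\langle w\rangle)\le Z(\mathcal N/\langle w\rangle)+Cau^\ell Z(\mathcal N).\]
By (\ref{crude}) and the second inequality in (\ref{hyp}), we have $Cau^\ell\le\frac12$. Since $(1-x)^{-1}\le e^{2x}$ for $0\le x\le\frac12$, it follows that
\begin{equation}\label{onestep}
Z(\mathcal N)\le\exp(2Cau^\ell)\,Z(\mathcal N/\langle w\rangle).
\end{equation}

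Now let $h\ge\ell$ and start with $\mathcal N=\mathcal L/\bigoplus_{k>h}\mathcal L_k$. Apply (\ref{onestep}) successively to the images of the elements of a homogeneous basis of $\mathcal L_\ell$. Their masses add up to $\chi(\mathcal L_\ell)$. By (\ref{combs}), the final quotient vanishes in all degrees $k\ge\ell$. We conclude that
\[1+C\sum_{k\le h}\chi(\mathcal L_k)u^k\le\exp\big(2C\chi(\mathcal L_\ell)u^\ell\big)\Big(1+C\sum_{k<\ell}\chi(\mathcal L_k)u^k\Big).\]
Use $C\ge1$ on the left and $1+x\le e^{2x}$ on the right, and let $h\to\infty$.
\end{proof}

\section{Main results for LAnKes}

\subsection{The asymptotic Witt formula}
In this subsection $N\ge n$, and $r:=N-n+2$. We begin by estimating the character of $F_k$ at an arbitrary positive point. Recall $\sigma(t)$ from Corollary \ref{chiE}.

\begin{theorem}\label{character}
Let $t_1\ge\dots\ge t_N>0$. There exists $\delta>0$, depending on $n$, $N$ and $t$, such that
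\[\chi(F_k)=\sigma(t)^k\exp\big(O(k^{1-\delta})\big)\qquad(k\to\infty).\]
\end{theorem}
\begin{proof}
Multiplying $t$ by $c>0$ multiplies $\chi(F_k)$ by $c^{(n-1)k+1}$ and $\sigma(t)$ by $c^{n-1}$. So we may assume that $\sigma(t)=1$. As $N\ge n$, this forces
\[\tau:=t_1\cdots t_{n-1}<1.\]
Below, $c_0,\dots,c_4$ are positive constants depending only on $n$, $N$ and $t$.

Summing the inequality of Lemma \ref{lower} over $\mu$, with the appropriate masses, we get
\[\chi(F_k)\ge\frac{(t_1\cdots t_{n-2})^k}{4(k+1)^2}\Big((t_{n-1}+\dots+t_N)^{k+1}-\sum_{i=n-1}^Nt_i^{k+1}\Big)\ge\frac{c_0}{k^2}\qquad(k\ge1).\]

For the upper bound we apply Theorem \ref{series} to $\mathcal L=F$ with $u=1-1/x$, where $x\ge2$. By (\ref{chiD}) and Corollary \ref{chiE} we have $\chi(D_p)=O((p+1)^b)$. Also $\sum_p(p+1)^bu^p\le b!\,x^{b+1}$. Hence the first inequality in (\ref{hyp}) holds with $C=x^{c_1}$. Since $\tau<1$, the second holds with $\ell=\lceil c_2\log x\rceil$. By (\ref{crude}),
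\[\sum_{j=0}^\ell\chi(F_j)\le t_1N\sum_{j=0}^\ell2^{Nj}\le x^{c_3}.\]
Theorem \ref{series} now gives $H(F)\le\exp(x^{c_4})$. Therefore, for all $k$ and all $x\ge2$,
\[\chi(F_k)\le u^{-k}H(F)\le\exp\big(2k/x+x^{c_4}\big).\]
Put $\delta=1/(c_4+1)$. For large $k$ we may take $x=k^\delta$, and then $\chi(F_k)\le\exp(3k^{1-\delta})$.
\end{proof}

We can now answer Question \ref{qu}. The partition $\nu^\circ$ was defined in the Introduction.

\begin{theorem}\label{main}
Fix $n\ge3$ and $N\ge n$, and let $k\to\infty$.
\begin{enumerate}
\item There exists $\delta>0$ such that $\dim F_k=(N-n+2)^k\exp\big(O(k^{1-\delta})\big)$.
\item Uniformly over the partitions $\nu$ of $m$ with at most $N$ parts and $\nu_1\le k$,
\[\dim F_\nu=\binom{k+1}{\nu^\circ}e^{o(k)}\qquad\text{and}\qquad\sum_{\lambda\trianglerighteq\nu}[\rho_{n,k}:S^\lambda]=\binom{k+1}{\nu^\circ}e^{o(k)}.\]
\end{enumerate}
\end{theorem}
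\begin{proof}
(1) This is the case $t=(1,\dots,1)$ of Theorem \ref{character}.

(2) If $\lambda\trianglerighteq\nu$, then $\lambda$ has at most $N$ parts, and $1\le\kappa_{\lambda\nu}\le(m+1)^b$ by (\ref{weyl}). In view of (\ref{kostka}), it suffices to prove the first formula.

Write $\bar\nu=(\nu_{n-1},\dots,\nu_N)$ and $\nu^\circ=\mu=(\mu_1,\dots,\mu_r)$. The diagram of $\mu$ is contained in that of $\bar\nu$, and it contains the first $\mu_1-1$ columns of $\bar\nu$ entirely. Thus
\begin{equation}\label{circ}
\mu_i\le\bar\nu_i\ \text{ for all }i,\qquad\text{and}\qquad\mu_i\ge\mu_1-1\ \text{ whenever }\mu_i<\bar\nu_i.
\end{equation}

\textit{Lower bound.} We have $(k^{n-2},\mu)\trianglerighteq\nu$. Indeed, the inequalities for the first $n-2$ partial sums follow from $\nu_1\le k$. The others follow from $\mu_i\le\bar\nu_i$ by comparing the complementary sums. Moreover $\mu_1\le k$, so $\mu$ has at least two nonzero parts. By (\ref{kostka}), the monotonicity of the Kostka numbers and Lemma \ref{lower},
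\[\dim F_\nu\ge\dim F_{(k^{n-2},\mu)}\ge\frac1{4(k+1)^2}\binom{k+1}\mu.\]

\textit{Upper bound.} Fix an integer $q>r$ and assume $k\ge q$. For $1\le i\le r$ put
\[x_i=\frac{\mu_i}{k+1},\qquad v_i=\frac{\lfloor qx_i\rfloor+1}q,\]
so that $x_i<v_i\le x_i+1/q$ and $v_1>1/r$. Let $t$ consist of $n-2$ entries equal to $v_1$, followed by $v_1,\dots,v_r$. This point is positive and weakly decreasing, and
\[\sigma(t)\le v_1^{n-2}(1+r/q).\]
For fixed $q$, only finitely many points $t$ arise as $k$ and $\nu$ vary. So Theorem \ref{character} gives, uniformly in $\nu$,
\begin{equation}\label{up1}
t^\nu\dim F_\nu\le\chi(F_k)\le v_1^{(n-2)k}(1+r/q)^ke^{o(k)}.
\end{equation}

If $\mu_i<\bar\nu_i$, then (\ref{circ}) gives $qx_i\ge qx_1-1$, and hence $v_i\ge v_1-1/q\ge v_1(1-r/q)$. Since $m-(k+1)=(n-2)k$, we obtain
\begin{equation}\label{up2}
t^\nu=v_1^{\nu_1+\dots+\nu_{n-2}}\prod_iv_i^{\bar\nu_i-\mu_i}\prod_iv_i^{\mu_i}\ge v_1^{(n-2)k}(1-r/q)^m\prod_ix_i^{\mu_i},
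\end{equation}
where $0^0=1$. The multinomial expansion of $(x_1+\dots+x_r)^{k+1}=1$ has at most $(k+2)^r$ terms, and the term indexed by $\mu$ is a largest one. Therefore
\[\prod_ix_i^{-\mu_i}\le(k+2)^r\binom{k+1}\mu.\]
Together with (\ref{up1}) and (\ref{up2}), this yields
\[\dim F_\nu\le\binom{k+1}\mu(1+r/q)^k(1-r/q)^{-m}e^{o(k)},\]
uniformly in $\nu$. As $q$ may be taken arbitrarily large, the proof is complete.
\end{proof}

\begin{corollary}\label{cormult}
Fix $n\ge3$ and $N\ge n$, and consider the irreducible summands of $\rho_{n,k}$ whose Young diagrams have at most $N$ rows. Their number, counted with multiplicity, is $(N-n+2)^k\exp\big(O(k^{1-\delta})\big)$ for some $\delta>0$. The same holds for the largest of their multiplicities.
\end{corollary}
\begin{proof}
There are at most $(m+1)^N$ such diagrams. By (\ref{weyl}), both quantities differ from $\dim F_k$ by a factor bounded by a polynomial in $k$.
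\end{proof}

\subsection{Finitely generated graded LAnKes}
Let $\mathcal L=\bigoplus_k\mathcal L_k$ be the quotient of $F$ by any ideal that is graded by the number of brackets. Let $y=y_1\cdots y_{n-2}$ with $y_i\in V$. As Filippov \cite{Fi} observed,
\[[v,w]_y:=[v,y_1,\dots,y_{n-2},w]\]
is a Lie bracket on $\mathcal L$, since $R(y,w)$ is a derivation that annihilates every $y_i$. Let $\mathfrak g_y$ be the Lie subalgebra generated by $\mathcal L_0$ under this bracket. Put
\[g_k=\max_y\,\dim(\mathfrak g_y\cap\mathcal L_k),\qquad\omega=\limsup_{k\to\infty}g_k^{1/k}.\]

\begin{theorem}\label{general}
With this notation,
\[\omega\le\limsup_{k\to\infty}\,(\dim\mathcal L_k)^{1/k}\le\max(1,\omega).\]
In particular, $\mathcal L$ has exponential growth if and only if $\omega>1$, and in that case its growth rate is $\omega$.
\end{theorem}
\begin{proof}
The first inequality is clear. For the second, take $t=(1,\dots,1)$ and $0<u<1/\max(1,\omega)$. We must show that $H(\mathcal L)$ is finite.

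Grade $\mathfrak g_y$ by placing $\mathfrak g_y\cap\mathcal L_k$ in degree $k+1$. For fixed $y$, the span of the operators $R(y,a_1)\cdots R(y,a_p)$ is the image of the degree $p$ component of the enveloping algebra of $\mathfrak g_y$. By the Poincar\'e--Birkhoff--Witt theorem its dimension is at most $h_p$, where
\[\sum_{p\ge0}h_px^p=\prod_{k\ge0}(1-x^{k+1})^{-g_k}.\]
The radius of convergence of this series exceeds $u$.

Put $d=\dim\Lambda^{n-2}$. The tensors $y^{\otimes p}$ are symmetric, so their span has a basis consisting of at most $(p+1)^d$ of them. The operator $R(y,a_1)\cdots R(y,a_p)$ depends linearly on $y^{\otimes p}$. Hence $\dim D_p\le(p+1)^dh_p$, and the first inequality in (\ref{hyp}) holds for some finite $C$. The second holds for large $\ell$, because $u<1$. By Theorem \ref{series}, $H(\mathcal L)$ is finite.
\end{proof}

\subsection{The dimension of $\rho_{n,k}$}
The weight $(1^m)$ is not covered by Theorem \ref{main}, since its number of parts is unbounded. For this weight, Theorem \ref{branch} gives the following estimate.

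\begin{corollary}\label{cordim}
For all $n\ge3$ and $k\ge2$,
\[\dim\rho_{n,k}\le m!\;e^k\Big(\frac{n-2}{\log k}\Big)^{(n-2)k}.\]
\end{corollary}
\begin{proof}
Let $d=(n-1)p+n-2$. A standard tableau of shape $((p+1)^{n-2},\mu)$ is determined by the sets of entries in its first $n-2$ rows and by a standard tableau of shape $\mu$. Since $\sum_{\mu\vdash p}(f^\mu)^2=p!$, this gives
\[\dim\varepsilon_{n,p}\le\frac{d!}{((p+1)!)^{n-2}}.\]
Put $a_k=\dim\rho_{n,k}/m!$. Then $a_0=1$, and Theorem \ref{branch} implies
\[ka_k\le ma_k\le\sum_{j=1}^k\frac{a_{k-j}}{(j!)^{n-2}}.\]
The coefficients $b_k$ of $B(x)=\exp\big(\sum_{j\ge1}x^j/(j!)^{n-2}\big)$ satisfy $b_0=1$ and $kb_k=\sum_{j=1}^kj\,b_{k-j}/(j!)^{n-2}$. By induction, $a_k\le b_k\le x^{-k}B(x)$ for every $x>0$. Choose $x=v^{n-2}$ with $v=(\log k)/(n-2)$. Then
\[\log B(x)=\sum_{j\ge1}(v^j/j!)^{n-2}\le e^{(n-2)v}=k,\]
and the result follows.
\end{proof}

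The cells of the skew shape in \cite{MS2} lie on $n$ antidiagonals. Filling these one after another, each in an arbitrary order, shows that the corresponding skew Specht module has dimension at least $m!/n^m$. So, for fixed $n\ge3$, the ratio of $\dim\rho_{n,k}$ to the dimension of that module tends to zero faster than any exponential in $k$. In the other direction, Theorem \ref{FHWthm} gives $\dim\rho_{n,k}\ge k!$. We have not determined the order of magnitude of $\dim\rho_{n,k}$ between this bound and that of Corollary \ref{cordim}.

\end{document}
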